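# A short proof that conservative Maltsev CSPs are in symmetric linear $\mathbb Z_2$-Datalog

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Moorhead proved that the CSP of every finite structure with a conservative Maltsev polymorphism is solved by symmetric linear $\mathbb Z_2$-Datalog, and hence lies in $\oplus\mathrm L$. We give a short elementary proof. If the domains have at most $k$ elements, then $k-2$ rounds of singleton pruning with the basic linear relaxation modulo 2, followed by one solvability test, decide the instance. The algorithm does not use the polymorphism, and the resulting program has no recursion.

## 1. Introduction

A ternary operation $m$ is *conservative* if always $m(a,b,c)\in\{a,b,c\}$. It is *Maltsev* if $m(a,a,b)=m(b,a,a)=b$, and a *minority* operation if also $m(a,b,a)=b$. We reprove the main result of [BM].

**Theorem 1 (Bodirsky and Moorhead).** *Let $\mathfrak B$ be a finite structure with a finite relational signature and a conservative Maltsev polymorphism. Then $\mathrm{CSP}(\mathfrak B)$ is solved by a symmetric linear $\mathbb Z_2$-Datalog program and lies in $\oplus\mathrm L$. It is either in $\mathrm L$ or $\oplus\mathrm L$-complete.*

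Section 4 recalls $\mathbb Z_2$-Datalog, including a convention on indexing unknowns that both [BM] and this paper need.

### Previous results

Bulatov and Dalmau [BD] showed that Maltsev CSPs are in P. Carbonnel [C] gave a uniform polynomial-time algorithm for the conservative case. A recent preprint [DS] announces the weaker bound DET for all Maltsev CSPs; we do not use it.

To my knowledge, the only earlier proof of Theorem 1 is that of [BM]. It represents conservative minority algebras by trees, classifies their critical relations, and passes to minimal Taylor reducts. An iterated primitive positive (pp) construction then reduces the problem to special templates, which are solved by a recursive algorithm.

### What is new

An *instance* $I$ consists of finitely many variables $x$ with finite domains $D_x$, and a finite list of constraints. A constraint $R$ has a set $S_R$ of variables as its scope and is a subset of $\prod_{x\in S_R}D_x$.

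A *parity solution* $w$ of $I$ consists of weights $w_x\colon D_x\to\mathbb Z_2$ and $w_R\colon R\to\mathbb Z_2$ such that
$$
\sum_{a\in D_x}w_x(a)=1,\qquad \sum_{r\in R}w_R(r)=1,\qquad w_x(a)=\sum_{r\in R,\ r_x=a}w_R(r)\quad(x\in S_R). \tag{1}
$$
It *fixes $x$ to $a$* if $a$ is the only element of $D_x$ of weight 1.

The *pruned instance* $I'$ has the domains
$$
D'_x=\{a\in D_x:\text{some parity solution of } I \text{ fixes } x \text{ to } a\},
$$
and its constraints are those of $I$ restricted to these domains. Write $I^{(t)}$ for the result of pruning $t$ times. We say that $I$ *passes $t$ rounds* if $I^{(t)}$ has a parity solution.

**Theorem 2.** *Let $k\ge2$. Suppose that every domain of $I$ has at most $k$ elements and carries a conservative Maltsev operation, and that every constraint is closed under these operations applied coordinatewise. Then $I$ has a solution if and only if it passes $k-2$ rounds.*

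The relaxation (1) and singleton pruning are standard [BHZ, Z]. The new point is that they solve conservative Maltsev instances in a number of rounds that depends only on the domain size.

The proof, in Sections 2 and 3, is one induction on $k$. It uses no external results and none of the machinery listed above. Theorem 1 follows in Section 4. Theorem 2 also recovers Carbonnel's uniform tractability, since the algorithm takes polynomial time even when the domains and relations are part of the input.

Several ideas are borrowed. The passage to a minority operation is due to Carbonnel [C], and Lemma 3 is an observation of [BM]; both are proved below. Factoring the largest subdirectly irreducible domains by their monoliths is a device from Bulatov's dichotomy proof [B2]. Lemma 5 is in the spirit of the rectangularity lemma of [B1].

## 2. Three algebraic lemmas

We may assume that $m$ is a minority operation. Indeed, put
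$$
m'(a,b,c)=m\bigl(u,\,m(a,u,c),\,b\bigr),\qquad\text{where } u=m(a,b,c).
$$
If $a=b$ or $b=c$, then $m(a,u,c)=b$, so $m'(a,b,c)=u$. If $a=c$, then $u\in\{a,b\}$, and in both cases $m(a,u,a)=u$, so $m'(a,b,a)=b$. Thus $m'$ is a conservative minority operation that preserves every relation preserved by $m$.

From now on, an *algebra* is a finite set with a conservative minority operation $m$, and *closed* means closed under $m$. Subsets and quotients of algebras are algebras. We use three standard facts.

**(F1)** *Let $G\subseteq A\times B$ be closed and project onto both factors. As a bipartite graph, $G$ is a disjoint union of complete bipartite graphs, whose sides are the classes of a congruence of $A$ and of a congruence of $B$. In particular, a closed reflexive relation is a congruence.*

Indeed, applying $m$ to edges $(a,b),(a',b),(a',b')$ gives the edge $(a,b')$, and having a common neighbour is a closed relation.

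**(F2)** *Let $R$ be closed and let $W\subseteq R$ have odd size. There is $s\in R$ with the following property: at each coordinate $y$ where $W$ takes at most two values, $s_y$ is the value taken an odd number of times.*

Enumerate $W$ as $u^1,u^2,\dots$ and take $s=m(\cdots m(m(u^1,u^2,u^3),u^4,u^5)\cdots)$. On a two-element set, $m$ is addition modulo 2.

An algebra is (subdirectly) *irreducible* if it has a least congruence other than equality, called its *monolith*.

**(F3)** *Any two distinct elements of an algebra are separated by a congruence with irreducible quotient.*

Take a maximal congruence that separates them. Every larger congruence identifies them, so the quotient has a monolith.

**Lemma 3.** *The monolith of an irreducible algebra has exactly one non-singleton class $M$. Every non-singleton class of every congruence contains $M$.*

*Proof.* Let $E$ be a class of a congruence $\theta$. We claim that the equivalence relation that collapses only $E$ is a congruence.

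It suffices to change one argument of $m$ at a time, and by symmetry we treat the first. Let $a,b\in E$, and put $u=m(a,c,d)$ and $v=m(b,c,d)$. Then $u\mathrel\theta v$. Suppose that $u$ and $v$ are distinct and lie outside $E$. By conservativity $\{u,v\}=\{c,d\}$, so $c\mathrel\theta d$. But then $u\mathrel\theta m(a,c,c)=a$, a contradiction. This proves the claim.

If $|E|\ge2$, this congruence contains the monolith, so $E$ contains every non-singleton class of the monolith. Taking $\theta$ to be the monolith shows that there is only one such class. ∎

We call $M$ the *heart*. Partition an irreducible algebra into *cells* as follows. If $|M|=2$, the cells are $M$ and the remaining singletons. If $|M|>2$, all cells are singletons.

For the rest of this section, $R$ is a closed constraint whose domains $D_x$ are irreducible, with hearts $M_x$, and have at most $k$ elements.

Call $x,y\in S_R$ *linked in $R$* if there is a bijection $\varphi\colon D_x\to D_y$ with $\varphi(M_x)=M_y$ such that
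$$
u_x\in E\iff u_y\in\varphi(E)\qquad\text{for all } u\in R \text{ and all cells } E \text{ of } D_x. \tag{2}
$$
Such a bijection maps cells onto cells. Being linked is therefore an equivalence relation on $S_R$, and we call its classes *link classes*.

Write $\pi_xR$ for the projection of $R$ to $x$, and $\Delta(r,s)$ for the set of coordinates at which $r$ and $s$ differ. The next lemma is the key step. It says that a change inside the heart of a largest domain need only affect linked coordinates.

**Lemma 4.** *Suppose that $|\pi_xR|=k$. Let $r,s\in R$ be such that $a=r_x$ and $b=s_x$ are distinct elements of $M_x$. Then there are $p,q\in R$ with $p_x=a$, $q_x=b$ and $\Delta(p,q)\subseteq\Delta(r,s)$, such that every $y\in\Delta(p,q)$ is linked to $x$.*

*Proof.* Choose $p,q\in R$ with $x\in\Delta(p,q)\subseteq\Delta(r,s)$ such that $\Delta=\Delta(p,q)$ is minimal. Thus
$$
u,v\in R\ \text{ and }\ \Delta(u,v)\subsetneq\Delta\quad\Longrightarrow\quad u_x=v_x. \tag{3}
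$$
The relation $\{(u_x,v_x):u,v\in R,\ \Delta(u,v)\subseteq\Delta\}$ is closed, is reflexive on $D_x$, and is not equality. By (F1) it is a congruence, so it contains $(a,b)$. By (3), we may therefore assume that $p_x=a$ and $q_x=b$, with the same $\Delta$.

Fix $y\in\Delta$. We claim that
$$
u\in R\ \text{ and }\ u_y=p_y\quad\Longrightarrow\quad u_x\in\{a,b\}. \tag{4}
$$
Put $v=m(u,p,q)$. Then $v_y=q_y$, and $v$ agrees with $u$ outside $\Delta$. Hence, both at $y$ and outside $\Delta$, the tuple $m(u,v,p)$ agrees with $q$ and the tuple $m(u,v,q)$ agrees with $p$. By (3),
$$
m(u_x,v_x,a)=b\qquad\text{and}\qquad m(u_x,v_x,b)=a.
$$
Conservativity gives $\{u_x,v_x\}=\{a,b\}$, which proves (4).

Now apply (F1) to the bipartite graph $G=\{(u_x,u_y):u\in R\}$ between $D_x$ and $\pi_yR$. Let $\lambda$ be the resulting congruence of $D_x$.

*Case 1: $\lambda$ is equality.* Then $G$ has $k$ components. Since $|D_y|\le k$, it is the graph of a bijection $D_x\to D_y$. As $G$ is closed, this bijection is an isomorphism. So it maps heart onto heart and links $x$ to $y$.

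*Case 2: $\lambda$ is not equality.* By Lemma 3, $\lambda$ has exactly one non-singleton class, and this class contains $M_x\supseteq\{a,b\}$. The class is the neighbourhood of $p_y$, so by (4) it equals $M_x=\{a,b\}$.

Thus $G$ has $k-1$ components, and the component of $a$ and $b$ contains the distinct vertices $p_y,q_y$. Since $|D_y|\le k$, counting shows that $\pi_yR=D_y$, that this component is $\{a,b\}\times\{p_y,q_y\}$, and that all other components are single edges. So $\{p_y,q_y\}$ is a congruence class of $D_y$, and it equals $M_y$ by Lemma 3. Any perfect matching in $G$ now links $x$ to $y$. ∎

**Lemma 5 (exchange).** *Let $K$ be a link class of $R$. Suppose that for each $x\in K$ we have $|D_x|=k$ and $\pi_xR$ meets every cell of $D_x$. Let $r,s\in R$ satisfy $r_x,s_x\in M_x$ for all $x\in K$. Then $R$ contains the tuple that equals $s$ on $K$ and $r$ elsewhere.*

*Proof.* We use induction on $|\Delta(r,s)|$. There is nothing to prove unless $r_x\ne s_x$ for some $x\in K$. In that case $\pi_xR$ meets every cell and contains two elements of the heart, so it is all of $D_x$.

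Take $p,q$ from Lemma 4, so that $\Delta(p,q)\subseteq K\cap\Delta(r,s)$, and put $r'=m(r,p,q)$. Then $r'_x=s_x$, and $r'$ agrees with $r$ outside $\Delta(p,q)$. Hence $r'$ agrees with $r$ outside $K$, and $\Delta(r',s)\subsetneq\Delta(r,s)$. By (2), $r'_y\in M_y$ for all $y\in K$. Apply the induction hypothesis to $r'$ and $s$. ∎

## 3. Proof of Theorem 2

A solution of $I$ gives a parity solution that fixes every variable to its value. So it survives each round of pruning, and $I$ passes any number of rounds.

For the converse we need quotients of instances. Let $\Theta_x$ be a set of congruences of $D_x$ for each variable $x$. The instance $I/\Theta$ has a variable $(x,\theta)$ with domain $D_x/\theta$ for each $\theta\in\Theta_x$. Each constraint $R$ is replaced by its image under
$$
r\mapsto (r_x/\theta)_{x\in S_R,\ \theta\in\Theta_x}.
$$
These images are closed.

**Lemma 6.** *If $I$ passes $t$ rounds, then so does $J=I/\Theta$.*

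*Proof.* We show by induction on $j$ that the quotient maps send the domains and constraints of $I^{(j)}$ into those of $J^{(j)}$. This holds for $j=0$. If it holds for $j$, then summing weights over fibres turns each parity solution of $I^{(j)}$ into one of $J^{(j)}$. If the former fixes $x$ to $a$, the latter fixes $(x,\theta)$ to $a/\theta$. This gives the statement for $j+1$. For $j=t$, the same summation proves the lemma. ∎

Suppose now that $I$ passes $k-2$ rounds. In particular its domains are nonempty. We find a solution by induction on $k$.

If $k=2$, a parity solution $w$ fixes every variable to some value. These values satisfy each constraint $R$, by (F2) applied to the support of $w_R$.

Let $k\ge3$. A *selection* is a choice of one tuple $r^R\in R$ for each constraint $R$. A variable $x$ is *disputed* if its selected values $r^R_x$, for the constraints $R$ with $x\in S_R$, are not all equal. A selection without disputed variables gives a solution.

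**Step 1: make the domains irreducible.** Let $\Theta_x$ consist of all congruences of $D_x$ with irreducible quotient. The instance $I/\Theta$ has domains of size at most $k$, and it passes $k-2$ rounds by Lemma 6. Any solution of $I/\Theta$ lifts to a selection for $I$, by choosing a preimage in each constraint. By (F3), this selection has no disputed variable. So we may assume that all domains of $I$ are irreducible.

**Step 2: solve up to the hearts.** In $I'$, factor each domain that still has $k$ elements by its monolith, and leave the other domains alone. The resulting instance has domains of size at most $k-1$, and it passes $k-3$ rounds by Lemma 6. By induction it has a solution. Lifting this solution gives a selection for $I$ with the following property:

$(*)$ If $x$ is disputed, then $|D'_x|=k$ and all selected values of $x$ lie in $M_x$.

**Step 3: remove the disputes.** Take a selection for $I$ satisfying $(*)$, and let $z$ be a disputed variable. Let $C$ be the connected component of $z$ in the graph that joins two variables whenever they are linked in some constraint of $I$. All domains in $C$ have $k$ elements. Since $D'_z=D_z$, we can choose a parity solution $w$ of $I$ that fixes $z$ to an element of $M_z$.

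The *weight* of a cell is the sum of the weights of its elements. By (1) and (2), cells that correspond under a link have equal weight in every parity solution. We claim that every $y\in C$ has three properties.

1. All selected values of $y$ lie in $M_y$.
2. Each cell of $D_y$ has weight 1 in some parity solution of $I$.
3. The parity solution $w$ fixes $y$ to an element $g(y)\in M_y$.

They hold for $z$, by $(*)$ and the choice of $w$. Suppose that they hold for $x$, and that $\varphi$ links $x$ to $y$ in $R$.

For property 1, equation (2) gives $r^R_y\in M_y$. By $(*)$, all other selected values of $y$ then lie in $M_y$ too.

Property 2 passes to $y$ because corresponding cells have equal weight.

For property 3, let $E$ be the cell of $g(x)$. Then $\varphi(E)\subseteq M_y$ is the only cell of $D_y$ with weight 1 under $w$. All other cells are singletons, so $w_y$ vanishes outside $\varphi(E)$. Since $|\varphi(E)|\le2$, exactly one of its elements has weight 1. This proves the claim.

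Now let $R$ be a constraint and let $K\subseteq C$ be one of its link classes. By property 2 and (1), $\pi_yR$ meets every cell of $D_y$ for all $y\in K$.

Let $E_y$ be the cell of $g(y)$. The cells $E_y$ correspond to each other under the links, so for $u\in R$ the condition $u_y\in E_y$ does not depend on the choice of $y\in K$. Let $W$ be the set of $u\in R$ that satisfy this condition and have $w_R(u)=1$. At each $y\in K$, the tuples of $W$ take at most two values. By (1), $g(y)$ is the only value that they take an odd number of times. In particular $|W|$ is odd, and (F2) gives a tuple $s\in R$ that equals $g$ on $K$.

By property 1 and Lemma 5, we may change $r^R$ to equal $g$ on $K$ without changing it elsewhere. Do this for every constraint and each of its link classes contained in $C$. Afterwards no variable of $C$ is disputed, and the selected values of all other variables are unchanged. So $(*)$ still holds, and there are fewer disputed variables.

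Repeating Step 3 removes all disputes and yields a solution of $I$. ∎

## 4. Proof of Theorem 1

### The logic

A $\mathbb Z_2$-Datalog program [BM] is a finite sequence of *stages*. Each stage is a Datalog program that reads the output of the previous stage. Its rules may also derive linear equations over $\mathbb Z_2$ in at most three unknowns, each attached to a tuple $\bar u$ of parameters. Besides its derived relations, the stage can output the relation $L^\bot(\bar u)$, which says that the equations attached to $\bar u$ are unsolvable, and its complement $L^\top$.

The goal may be derived from the last $L^\bot$. The program *solves* a CSP if it derives the goal exactly on the unsatisfiable inputs. If all rule bodies use only equality and the input relations of their stage, the program is *recursion-free*, and hence symmetric linear. Ours will be recursion-free.

**Convention.** We index unknowns by tuples of input elements. The definition printed in [BM] shows single elements, but their proof needs tuples as well: it uses closure under pp-constructions, which create new variables for tuples. Some such reading is unavoidable. With single elements the solvability operator is a ternary generalized quantifier, and Hella's parity structures [H] show that such quantifiers cannot define solvability of $\mathbb Z_2$-equations with up to four variables each. That problem is itself a conservative Maltsev CSP.

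### The program

Put $k=\max(2,|B|)$. An input structure $\mathfrak A$ gives an instance $I$ whose variables are the elements of $\mathfrak A$, each with domain $B$. Each fact $P(\bar v)$ of $\mathfrak A$ gives the constraint that $\bar v$ is mapped into $P^{\mathfrak B}$. Theorem 2 applies to $I$.

Let $N^t_b(x)$ mean that $b$ is not in the domain of $x$ in $I^{(t)}$. These relations are empty for $t=0$. We use unknowns $X_b(x)$ for $b\in B$ and $Y_{P,r}(\bar v)$ for $r\in P^{\mathfrak B}$. Let $\mathcal E_t$ be the system derived by the following finitely many rules:
$$
\begin{aligned}
\textstyle\sum_b X_b(x)=1\ &\leftarrow\ x=x\\
\textstyle\sum_r Y_{P,r}(\bar v)=1\ &\leftarrow\ P(\bar v)\\
\textstyle X_b(v_i)=\sum_{r:\,r_i=b}Y_{P,r}(\bar v)\ &\leftarrow\ P(\bar v)\\
Y_{P,r}(\bar v)=0\ &\leftarrow\ P(\bar v),\ v_i=v_j\qquad(\text{whenever } r_i\ne r_j)\\
Y_{P,r}(\bar v)=0\ &\leftarrow\ P(\bar v),\ N^t_{r_i}(v_i)\\
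X_b(x)=0\ &\leftarrow\ N^t_b(x).
\end{aligned}
$$
The solutions of $\mathcal E_t$ are the parity solutions of $I^{(t)}$, extended by zeros.

For $a\in B$, take a stage with parameter $z$ that derives $\mathcal E_t$ together with $X_b(z)=0$ for all $b\ne a$. Its relation $L^\bot$ is exactly $N^{t+1}_a$. Run these stages for $t=0,\dots,k-3$ and all $a\in B$, copying earlier relations forward. A last stage derives the goal if $\mathcal E_{k-2}$ is unsolvable. By Theorem 2, this program solves $\mathrm{CSP}(\mathfrak B)$.

Two routine encodings put it into the stated syntax.

* **Long equations.** All equations have bounded length. Split them into three-term equations, using auxiliary unknowns for partial sums, indexed by the variables of the rule.
* **Names of unknowns.** There are finitely many names $X_b,Y_{P,r},\dots$. Carry two extra parameters $c,d$ through all stages, and guard the equation rules by $c\ne d$. Encode each name by a word of fixed length over $\{c,d\}$, prefix it to the index tuple, and pad with $c$. The relation $\ne$ is the output $L^\top$ of an initial stage with the rule $(0=1)\leftarrow c=d$. To cover one-element inputs, let the last stage also derive $0=1$, unguarded, from $P_1(x,\dots,x),\dots,P_j(x,\dots,x)$ whenever no element of $\mathfrak B$ satisfies this conjunction. These extra rules are sound on all inputs.

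### Membership in $\oplus\mathrm L$

Solvability of linear systems over $\mathbb Z_2$ is $\oplus\mathrm L$-complete [D], and $\oplus\mathrm L^{\oplus\mathrm L}=\oplus\mathrm L$ [HRV]. Each coefficient of $\mathcal E_t$ is computable in logarithmic space with queries to the relations $N^t_b$. By induction on $t$, all these relations are in $\oplus\mathrm L$, and so is solvability of $\mathcal E_{k-2}$. Hence $\mathrm{CSP}(\mathfrak B)\in\oplus\mathrm L$.

### The dichotomy

As in [BM], the last sentence of Theorem 1 follows from the upper bound and known results. We use these three.

* Either $\mathrm{CSP}(\mathfrak B)$ is solved by Datalog, or $\mathfrak B$ pp-constructs the template of three-variable linear equations over $\mathbb Z_p$ for some prime $p$ ([BK]; see [BKW] for this formulation).
* If $\mathfrak B$ pp-constructs $\mathfrak C$, then $\mathrm{CSP}(\mathfrak C)$ reduces to $\mathrm{CSP}(\mathfrak B)$ in logarithmic space, and height-one identities satisfied by polymorphisms of $\mathfrak B$ are satisfied by polymorphisms of $\mathfrak C$ [BOP].
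* If a finite core has a Maltsev polymorphism and its CSP is solved by Datalog, then its CSP is in $\mathrm L$ [DL].

Replace $\mathfrak B$ by its core. This is an induced substructure, so it still has a conservative minority polymorphism. If its CSP is solved by Datalog, it is in $\mathrm L$.

Otherwise, the template of linear equations over some $\mathbb Z_p$ is pp-constructed by $\mathfrak B$, and so has a polymorphism $f$ with
$$
f(x,x,y)=f(x,y,x)=f(y,x,x)=f(y,y,y).
$$
The ternary polymorphisms of that template are the maps $\alpha x+\beta y+\gamma z$ with $\alpha+\beta+\gamma=1$. The identities force $\alpha=\beta=\gamma=1$, so $p=2$. Therefore $\mathrm{CSP}(\mathfrak B)$ is $\oplus\mathrm L$-hard. ∎
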